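\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage[colorlinks=true,citecolor=cyan,urlcolor=blue,linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand\define[1]{\textcolor{blue}{\bf #1}}
\newcommand\YT{\mathbb{Y}_\triangle}
\newcommand\Q{\mathcal{Q}}
\newcommand\Cat{\mathcal{A}}
\newcommand\E{\mathcal{E}}
\newcommand\x{\boldsymbol{x}}

\title{Convexity and the Triangular Young Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A partition is \emph{triangular} when a straight line separates its cells from the rest of the quadrant. Bergeron and Mazin proved that these partitions, ordered by containment, form a ranked lattice with a planar Hasse diagram. We give a short, self-contained proof. The lattice property is Helly's theorem for four convex sets of lines. Planarity holds because the two ends of an edge have a common slope, while slopes sort each rank by dominance. This gives an explicit drawing with straight upward edges. We also derive the ``first-return'' recurrences for triangular Dyck paths and parking functions.
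\end{abstract}

\maketitle
{\setcounter{tocdepth}{1}\parskip=0pt\footnotesize\tableofcontents}
\parskip=6pt

\section*{Introduction}

Classical, rational and rectangular Dyck paths may all be viewed as the subpartitions of a shape cut off by a line with integer intercepts. The shuffle theorem of Blasiak, Haiman, Morse, Pun and Seelinger~\cite{BHMPS} allows the intercepts to be real. The resulting shapes had appeared earlier as the plane corner cuts of Onn and Sturmfels~\cite{OS}. They were counted in~\cite{CRST}, and their dominance order was studied in~\cite{Muller}. Bergeron and Mazin~\cite{BM} named them triangular partitions. They showed that containment makes them a ranked lattice $\YT$ with a planar Hasse diagram, and they extended the first-return recurrence to this setting. Elizalde and Galv\'an~\cite{EG} went on from this theorem to describe the joins, meets and M\"obius function of $\YT$.

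The proof in~\cite{BM} has several stages. Triangular partitions are matched with the regions of an arrangement of hyperbolas, and the regions around each multiple point are listed. The Hasse diagram is then identified with the dual graph, and the ends of each interval are shown to lie on its outer face. Finally, a pair without a join is made to produce a plane drawing of $K_{3,3}$. Related lattice theorems are known in other settings. Bj\"orner, Edelman and Ziegler~\cite{BEZ} proved one for finite hyperplane arrangements of rank three with a simplicial base region. Labb\'e~\cite{Labbe} proved one for biconvex sets of roots in rank three (see also~\cite{HL}), and Barkley et al.~\cite{BDHMMS} use separation by planes to treat the extended weak order of the universal Coxeter group of that rank. Planar convexity is thus an established source of lattices, and we claim no priority for this principle.

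Our purpose is to give a direct proof, which uses none of these results. The lines that pass above a given partition form a convex set, and so do the lines that pass below its complement. Four such sets and Helly's theorem give the lattice property in a few lines, independently of ranks and of planarity. Two such sets give the cover relation. Planarity then comes from the sign of an affine function of one variable. There is no analysis of multiple points and no plane topology, and the drawing obtained is straight and upward.\footnote{The construction in~\cite{BM} embeds the Hasse diagram as a graph. For the relation between such embeddings and upward drawings, that paper refers to~\cite{Platt}.}

After two short preparatory sections, we prove the main result, Theorem~\ref{thm:main}, and then the recurrences (Propositions~\ref{prop:dyck} and~\ref{prop:park}). These statements are due to Bergeron and Mazin, apart from the explicit form of the drawing. Their finer results on the shapes of the regions are not needed, and we do not revisit them.

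\section{Triangular partitions}

A \define{cell} is a pair $c=(i,j)$ of positive integers, lying in column $i$ and row $j$. Rows are numbered upward, and a partition is identified with its set of cells.\footnote{We label a unit square by its north-east corner, so our coordinates exceed those of~\cite{BM} by one.} A partition is \define{triangular} if it equals $\{(i,j)\mid i/r+j/s\le 1\}$ for some positive reals $r$ and $s$. The empty partition $\varepsilon$ is triangular.

Define the \define{weight} of a cell by
\[
 w_t(i,j):=t\,i+(1-t)\,j=j+t\,(i-j).
\]
Taking $r=h/t$ and $s=h/(1-t)$, we see that the triangular partitions are exactly the sets
\[
 \tau(t,h):=\{c\mid w_t(c)\le h\},\qquad 0<t<1,\quad h\in\mathbb{R},
\]
where any $h\le0$ gives $\varepsilon$. We call $t$ a \define{slope} of $\tau(t,h)$; in the language of~\cite{BM}, $(t,1-t)$ is a slope vector. At a slope of $\tau$, every cell of $\tau$ is strictly lighter than every cell outside $\tau$.

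For fixed $0<t<1$, only finitely many cells have weight below a given bound. Hence raising $h$ slightly leaves $\tau(t,h)$ unchanged, and lowering $h$ slightly deletes just the cells of weight $h$. If $t$ is irrational, distinct cells have distinct weights.

\begin{lemma}\label{lem:exchange}
Let $\alpha$ and $\beta$ be triangular, with respective slopes $t\le u$. Then every cell of $\alpha\setminus\beta$ lies strictly south-east of every cell of $\beta\setminus\alpha$.
\end{lemma}

\begin{proof}
Let $c\in\alpha\setminus\beta$ and $d\in\beta\setminus\alpha$. The affine function $v\mapsto w_v(c)-w_v(d)$ is negative at $t$ and positive at $u$. It is therefore negative at $0$ and positive at $1$. Now $w_0$ is the row of a cell, and $w_1$ is its column.
\end{proof}

\section{Moduli space of lines}

We regard the strip $\Q:=(0,1)\times\mathbb{R}$ as the space of lines $w_t=h$. The \define{wall} of a cell $c$ is the graph $h=w_t(c)$ in $\Q$. This is the moduli space of~\cite{BM}, written in the usual coordinates of point-line duality, so that each wall is straight and not vertical. For a triangular partition $\alpha$, set
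\begin{align*}
 U_\alpha&:=\{(t,h)\in\Q\mid w_t(c)<h\ \text{ for all } c\in\alpha\},\\
 L_\alpha&:=\{(t,h)\in\Q\mid w_t(c)>h\ \text{ for all } c\notin\alpha\},
\end{align*}
and $R_\alpha:=U_\alpha\cap L_\alpha$. Directly from the definitions,
\begin{align}
 p\in U_\alpha\cap L_\beta\quad&\Longrightarrow\quad \alpha\subseteq\tau(p)\subseteq\beta,\label{eq:between}\\
 \alpha\subseteq\beta\quad&\Longrightarrow\quad R_\alpha\cup R_\beta\subseteq U_\alpha\cap L_\beta.\label{eq:regions}
\end{align}

\begin{lemma}\label{lem:convex}
The sets $U_\alpha$ and $L_\alpha$ are open and convex, and $R_\alpha$ is nonempty. The slopes of $\alpha$ form an open interval.
\end{lemma}

\begin{proof}
Both sets are cut out of $\Q$ by finitely many strict affine inequalities, since for $L_\alpha$ it suffices to test the coordinatewise minimal cells outside $\alpha$. If $\alpha=\tau(t,h)$, then $(t,h+\epsilon)\in R_\alpha$ for small $\epsilon>0$. So $R_\alpha$ is nonempty, and by~\eqref{eq:between} its projection to the $t$-axis is the set of slopes of $\alpha$.
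\end{proof}

We also need the first case of Helly's theorem in the plane~\cite{Helly}. Here it is, with Radon's proof~\cite{Radon}.

\begin{lemma}\label{lem:helly}
If any three of four convex sets $C_1,\ldots,C_4\subseteq\mathbb{R}^2$ have a common point, then all four do.
\end{lemma}

\begin{proof}
Choose a point $p_k$ common to the three sets other than $C_k$. There is a nontrivial relation $\sum\lambda_kp_k=0$ with $\sum\lambda_k=0$. Splitting it by sign divides the four points into two groups whose convex hulls share a point $p$. For each $k$, the group without $p_k$ lies in $C_k$, and so $p\in C_k$.
\end{proof}

\section{Orders on triangular partitions}

For partitions of equal size, the \define{dominance order} is defined by $\alpha\succeq\beta$ if $\alpha_1+\cdots+\alpha_k\ge\beta_1+\cdots+\beta_k$ for all $k$. We write $\YT$ for the set of triangular partitions ordered by containment.

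\begin{theorem}[Bergeron--Mazin]\label{thm:main}\leavevmode
\begin{enumerate}
\item The poset $\YT$ is ranked by size: a cover adds exactly one cell.
\item Each rank is totally ordered by dominance. Place the partitions of size $n$ on the line $y=n$, in decreasing dominance order from left to right, and draw the covers as straight segments. Then no two edges cross, so the Hasse diagram is planar.
\item The poset $\YT$ is a lattice.
\end{enumerate}
\end{theorem}

We begin with the dominance order.

\begin{lemma}\label{lem:dominance}
If $\alpha$ and $\beta$ are triangular of equal size, with respective slopes $t\le u$, then $\alpha\succeq\beta$.
\end{lemma}

\begin{proof}
The sets $\alpha\setminus\beta$ and $\beta\setminus\alpha$ have equal size. By Lemma~\ref{lem:exchange}, if the first $k$ rows contain any cell of $\beta\setminus\alpha$, then they contain all of $\alpha\setminus\beta$. So these rows always contain at least as many cells of $\alpha$ as of $\beta$.
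\end{proof}

Next come the covers. Crossing one wall at a time is the usual way of ranking a poset of regions (see~\cite{Edelman}). Here it is enough to cross at an irrational slope.

\begin{lemma}\label{lem:cover}
If $\beta$ covers $\alpha$ in $\YT$, then $\beta\setminus\alpha$ is a single cell, and $\alpha$ and $\beta$ have a common slope.
\end{lemma}

\begin{proof}
Pick $c\in\beta\setminus\alpha$. By~\eqref{eq:regions}, the open convex set $K:=U_\alpha\cap L_\beta$ contains $R_\alpha$ and $R_\beta$, which lie on opposite sides of the wall of $c$. So $K$ meets this wall in a nonempty open segment. Choose a point $(t,h)$ of this segment with $t$ irrational, so that $c$ is the only cell of weight $h$. For small $\epsilon>0$ we have $(t,h-\epsilon)\in K$, and~\eqref{eq:between} gives
\[
 \alpha\subseteq\tau(t,h-\epsilon)=\tau(t,h)\setminus\{c\}\subsetneq\tau(t,h)\subseteq\beta.
\]
Since $\beta$ covers $\alpha$, the two outer inclusions are equalities.
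\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) This is contained in Lemma~\ref{lem:cover}.

(2) Lemma~\ref{lem:dominance} shows that each rank is totally ordered. By (1), every edge joins two consecutive levels. Take distinct edges $\alpha\subset\alpha^+$ and $\beta\subset\beta^+$ with $|\alpha|=|\beta|$. By Lemma~\ref{lem:cover}, $\alpha$ and $\alpha^+$ share a slope $t$, and $\beta$ and $\beta^+$ share a slope $u$; say $t\le u$. Lemma~\ref{lem:dominance} gives both $\alpha\succeq\beta$ and $\alpha^+\succeq\beta^+$. The first edge is thus weakly to the left of the second at both ends, so the two can meet only at a common endpoint.

(3) Let $\alpha,\beta,A,B$ be triangular, with $\alpha\cup\beta\subseteq A\cap B$. Consider the convex sets
\[
 U_\alpha,\qquad U_\beta,\qquad L_A,\qquad L_B.
\]
If we omit each of them in turn, then by~\eqref{eq:regions} the other three contain, respectively, the nonempty set
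\[
 R_\beta,\qquad R_\alpha,\qquad R_B,\qquad R_A.
\]
By Lemma~\ref{lem:helly} all four share a point $p$, and~\eqref{eq:between} gives
\begin{equation}\label{eq:interpolate}
 \alpha\cup\beta\subseteq\tau(p)\subseteq A\cap B.
\end{equation}
Now any $\alpha$ and $\beta$ have a common upper bound, such as $\tau(1/2,h)$ for large $h$. Let $A$ be one of least size. For any other upper bound $B$, \eqref{eq:interpolate} forces $\tau(p)=A$, whence $A\subseteq B$. So $A$ is the join. In the same way, a common lower bound of greatest size is the meet; one exists because $\varepsilon$ lies below everything.
\end{proof}

For explicit coordinates, one may put $\tau$ at the point $\big(\sum_{(i,j)\in\tau}(j-i),\,|\tau|\big)$. By Lemma~\ref{lem:exchange}, this arranges each rank in the required order (see Fig.~\ref{fig:hasse}). The ends of an interval are the lowest and highest points of its drawing, so they lie on its outer face, as was also shown in~\cite{BM}.

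\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=.42,yscale=.8]
\draw (0,0)--(0,1);
\foreach \s in {-1,1}{
 \draw (0,1)--(\s,2)--(3*\s,3)--(6*\s,4)--(10*\s,5)--(15*\s,6);
 \draw (\s,2)--(0,3)--(2*\s,4)--(2*\s,5)--(0,6);
 \draw (3*\s,3)--(2*\s,4)--(5*\s,5)--(9*\s,6)--(10*\s,5);
 \draw (6*\s,4)--(5*\s,5)--(5*\s,6)--(2*\s,5);}
\foreach \a/\b/\lab in {0/0/\varepsilon,0/1/1,-1/2/2,1/2/11,-3/3/3,0/3/21,3/3/111,
 -6/4/4,-2/4/31,2/4/211,6/4/1111,-10/5/5,-5/5/41,-2/5/32,2/5/221,5/5/2111,10/5/11111,
 -15/6/6,-9/6/51,-5/6/42,0/6/321,5/6/2211,9/6/21111,15/6/111111}
 {\node[fill=yellow!40,inner sep=1.5pt] at (\a,\b) {\scriptsize$\lab$};}
\end{tikzpicture}
\caption{Ranks $0$ to $6$ of $\YT$, in the explicit coordinates.}\label{fig:hasse}
\end{figure}

The theorem is now proved, and the rest of this section prepares for the recurrences. A cell $c$ of a triangular partition $\tau$ is \define{removable} if $\tau\setminus\{c\}$ is triangular. Then
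\begin{equation}\label{eq:removable}
 c\text{ is removable}\quad\Longleftrightarrow\quad
 c\text{ is the only heaviest cell of $\tau$, at some slope of $\tau$.}
\end{equation}
For the forward direction, use a common slope of $\tau\setminus\{c\}$ and $\tau$. For the converse, lower $h$ to just below the weight of $c$. The reflection used in the next proof is taken from~\cite{BM}.

\begin{lemma}\label{lem:two}
A nonempty triangular partition $\tau$ has one or two removable cells.
\end{lemma}

\begin{proof}
An irrational slope gives one, by~\eqref{eq:removable}. Suppose that there are three. Being corners of $\tau$, they can be listed as $b,c,d$ from north-west to south-east. Then $2c-b$ has positive first coordinate, and $2c-d$ has positive second coordinate. If neither is a cell, then $2c\le b+d$ coordinatewise, so that $c$ is never heavier than both $b$ and $d$. This contradicts~\eqref{eq:removable}.

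By symmetry, we may assume that $e:=2c-b$ is a cell. The weights of $b,c,e$ are in arithmetic progression. At a slope where $b$ is the only heaviest cell, $e$ is lighter than $c$, so $e\in\tau$. At a slope where $c$ is the only heaviest cell, $e$ is heavier than $c$, so $e\notin\tau$. This is a contradiction.
\end{proof}

The \define{diagonal} $\partial_\tau$ consists of the cells on the segment, possibly a single point, spanned by the removable cells. The \define{interior} of $\tau$ is $\tau^\circ:=\tau\setminus\partial_\tau$.

\begin{lemma}\label{lem:diagonal}
If $\tau$ is nonempty and triangular, there is $(t,h)\in\Q$ such that $\tau=\tau(t,h)$ and $\partial_\tau=\{c\mid w_t(c)=h\}$. In particular, the cells of $\partial_\tau$ are corners of $\tau$, and $\tau^\circ=\tau(t,h-\epsilon)$ for small $\epsilon>0$.
\end{lemma}

\begin{proof}
With one removable cell, this follows from~\eqref{eq:removable}. With two, say $c$ and $d$, the difference $w_t(c)-w_t(d)$ takes both signs on the interval of slopes, so it vanishes at some slope $t$. Let $h$ be the greatest weight in $\tau$ at this slope, and let $F$ be the collinear set of cells of weight $h$. On $F$ we have $w_{t\pm\epsilon}(i,j)=h\pm\epsilon\,(i-j)$. Hence, for small $\epsilon$, each end of $F$ is the only heaviest cell of $\tau$ at one of the slopes $t\pm\epsilon$. By~\eqref{eq:removable}, the ends of $F$ belong to $\{c,d\}$. As $c$ and $d$ have equal weight, both lie in $F$. They are therefore its two ends, and $F=\partial_\tau$.
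\end{proof}

\section{Counting \texorpdfstring{$\tau$}{tau}-Dyck paths}

For triangular $\tau$, a \define{$\tau$-Dyck path} is any partition $\mu\subseteq\tau$, and its \define{area} is $|\tau|-|\mu|$. We set
\[
 \Cat_\tau(q):=\sum_{\mu\subseteq\tau}q^{|\tau|-|\mu|}.
\]
Given a diagonal cell $c=(i,k)$, let $\alpha_c$ be the partition formed by the rows of $\tau^\circ$ above $c$, and $\beta_c$ the one formed by the columns of $\tau$ to the right of $c$. Let $m_c$ be the number of diagonal cells above $c$.\footnote{In the notation of~\cite{BM}, $\alpha_c$, $\beta_c$ and $m_c$ are $\alpha\setminus\partial$, $\beta$ and $|\alpha\cap\partial|$.}

\begin{proposition}\label{prop:dyck}
We have $\Cat_\varepsilon(q)=1$ and, for every nonempty triangular partition $\tau$,
\[
 \Cat_\tau(q)=q^{|\partial_\tau|}\,\Cat_{\tau^\circ}(q)
  +\sum_{c\in\partial_\tau}q^{m_c}\,\Cat_{\alpha_c}(q)\,\Cat_{\beta_c}(q).
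\]
All the partitions on the right are triangular, and smaller than $\tau$.
\end{proposition}

\begin{proof}
With $t$, $h$ and $\epsilon$ as in Lemma~\ref{lem:diagonal}, translation of the cells gives
\[
 \alpha_c=\tau\big(t,\,h-\epsilon-(1-t)k\big),\qquad \beta_c=\tau(t,\,h-ti).
\]
So these partitions are triangular, as is $\tau^\circ$, and all three are smaller than $\tau$.

The paths $\mu$ that avoid $\partial_\tau$ contribute the first term. Any other path has a highest diagonal cell $c=(i,k)$. Since $c$ is a corner of $\tau$, the partition $\alpha_c$ has fewer than $i$ columns and $\beta_c$ has fewer than $k$ rows. The paths with this highest diagonal cell are therefore obtained, once each, from the rectangle $[1,i]\times[1,k]$ by placing any $\lambda\subseteq\alpha_c$ on top of it and any $\nu\subseteq\beta_c$ to its right. The area of such a path is $m_c+(|\alpha_c|-|\lambda|)+(|\beta_c|-|\nu|)$.
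\end{proof}

For instance, $\tau=42$ has diagonal $\{(2,2),(4,1)\}$, and
\[
 \Cat_{42}=q^2\Cat_{31}+\Cat_2+q\,\Cat_1=q^6+q^5+2q^4+2q^3+3q^2+2q+1.
\]

\section{Triangular parking functions}

Let $n$ exceed the number $l(\tau)$ of rows of $\tau$. A \define{$\tau$-parking function} of height $n$ is a standard tableau of shape $(\mu+1^n)/\mu$, for some $\mu\subseteq\tau$. The associated symmetric function is
\[
 \E_{\tau,n}(q;\x):=\sum_{\mu\subseteq\tau}q^{|\tau|-|\mu|}\,s_{(\mu+1^n)/\mu}(\x).
\]
The columns of $(\mu+1^n)/\mu$ share no rows. Hence $s_{(\mu+1^n)/\mu}=\prod_{a\ge0}e_{d_a}$, where $d_a$ is the multiplicity of $a$ among $\mu_1,\ldots,\mu_n$.

\begin{proposition}\label{prop:park}
We have $\E_{\varepsilon,n}=e_n$ and, for every nonempty triangular $\tau$ and every $n>l(\tau)$,
\[
 \E_{\tau,n}=q^{|\partial_\tau|}\,\E_{\tau^\circ,n}
  +\sum_{c=(i,k)\in\partial_\tau}q^{m_c}\,\E_{\alpha_c,\,n-k}\;\E_{\beta_c,\,k}.
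\]
\end{proposition}

\begin{proof}
Use the decomposition in the proof of Proposition~\ref{prop:dyck}, noting that $l(\alpha_c)<n-k$ and $l(\beta_c)<k$. The first $k$ parts of $\mu$ are $i+\nu_1,\ldots,i+\nu_k$, all at least $i$. The next $n-k$ parts are $\lambda_1,\ldots,\lambda_{n-k}$, all less than $i$. No value occurs in both lists, so
\[
 s_{(\mu+1^n)/\mu}=s_{(\lambda+1^{n-k})/\lambda}\;s_{(\nu+1^k)/\nu}.
\]
Summing over $c$, $\lambda$ and $\nu$, and adding the paths that avoid $\partial_\tau$, gives the formula.
\end{proof}

\end{document}
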